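\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\title{Integrality of Br\'ezin--Gross--Witten Correlators and Denominators of Witten's Intersection Numbers}
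\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the denominators of the Br\'ezin--Gross--Witten (BGW) correlators and of Witten's intersection numbers in every genus. We prove that the BGW correlators are integral away from the prime \(2\), which resolves the Integrality Conjecture of Guo--Norbury--Yang--Zagier. We also obtain stronger divisibility properties, congruences with Schur polynomials, and the integrality of the super Weil--Petersson volumes away from \(2\). For Witten's intersection numbers, we prove the formula for the least common denominator in genus \(g\) conjectured by Liu--Xu. The bound at a prime \(p\) extends to the \(r\)-spin intersection numbers whenever \(p\nmid r(r+1)\).
\end{abstract}

\section{Introduction}
\subsection{Background}

Let \(\Mbar_{g,n}\) be the moduli space of stable curves and let \(\bd=(d_1,\dots,d_n)\) be a tuple of nonnegative integers with \(n\geq1\). We consider the rational numbers
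\begin{equation}
\langle\tau_{\bd}\rangle_g=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
\qquad
\langle\tau_{\bd}\rangle_g^{\Theta}=\int_{\Mbar_{g,n}}\Theta_{g,n}\,\psi_1^{d_1}\cdots\psi_n^{d_n},
\end{equation}
where \(\Theta_{g,n}\) is Norbury's class \cite{Nor23}. The first are Witten's intersection numbers, which are governed by the KdV hierarchy \cite{Wit91,Kon92}. By a theorem of Chidambaram--Garcia-Failde--Giacchetto \cite{CGG25}, the second are the correlators of the Br\'ezin--Gross--Witten model \cite{BG80,GW80}, which is another KdV tau-function. They are the case \(h=0\) of the generalized BGW correlators \(\langle\tau_{\bd}\rangle_g^{\Omega,h}\) \cite{MMS96,Alex18,AN24}.

The size of these numbers has been studied extensively. Guo--Norbury--Yang--Zagier \cite{GNYZ25} found the uniform large genus asymptotics of the BGW correlators. Their nesting and monotonicity conjectures were recently proved by Yang--Zhang \cite{YZ26}, through a concavity property of the generalized BGW correlators.

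Less is known about the arithmetic of these numbers. Since \(\Mbar_{g,n}\) is an orbifold, one expects all primes up to \(2g+1\) in the denominators. Nevertheless, the authors of \cite{GNYZ25} observed that no odd prime seems to occur in the denominator of a BGW correlator, and they called this statement the \emph{Integrality Conjecture}.

For Witten's intersection numbers, the question goes back to Itzykson--Zuber \cite{IZ92}. Let \(D_g\) be the least common denominator of all \(\langle\tau_{\bd}\rangle_g\), where \(n\) is arbitrary, and let \(v_p\) be the \(p\)-adic valuation. Liu--Xu \cite{LX09} obtained lower bounds for \(D_g\) and conjectured that
\begin{equation}\label{eq:LX}
v_2(D_g)=3g+v_2(g!),\quad v_3(D_g)=g+v_3(g!),\quad v_p(D_g)=\Big\lfloor\frac{2g}{p-1}\Big\rfloor\quad(p\geq5).
\end{equation}
Recently, Holmes \cite{Hol26} used level structures to show that the denominator of every Hodge integral of genus \(g\) divides a Minkowski number, namely the greatest common divisor of the orders of \(\mathrm{Sp}_{2g}(\mathbb F_q)\) over odd primes \(q\). This settles \eqref{eq:LX} at \(p=2,3\). For \(p\geq5\), it gives \(v_p(D_g)\leq m+v_p(m!)\) with \(m=\lfloor 2g/(p-1)\rfloor\), which is the conjectured value only when \(2g<p(p-1)\). For Witten's \(r\)-spin intersection numbers, the arithmetic of the one-point case was studied by Dubrovin--Yang--Zagier \cite{DYZar}.

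The two conjectures share a difficulty. The Virasoro constraints and the \(n\)-point formulas compute the correlators multiplied by \(\prod_i(2d_i+1)!!\), and one has to explain the cancellations that allow this factor to be removed.

\subsection{Main results and organization}

Our first result proves the Integrality Conjecture in a stronger form.

\begin{theorem}\label{thm:intro-BGW}
Let \(g=d_1+\cdots+d_n+1\), and let \(m_j\) be the multiplicity of \(j\) in \(\bd\).
\begin{enumerate}[(1)]
\item We have \(\langle\tau_{\bd}\rangle_g^{\Theta}\in\ZZ[1/2]\). The least common denominator of the BGW correlators of genus \(g\) is \(2^{3g+v_2(g!)}\).
\item In \(\ZZ[1/2]\), the number \(\langle\tau_{\bd}\rangle_g^{\Theta}\) is divisible by
\[
d_1!\cdots d_n!\cdot\frac{m_0!\,m_1!\,m_2!\cdots}{\gcd(m_0,m_1,m_2,\dots)}.
\]
\item In \(\ZZ[1/2]\), it is also divisible by \((2d_i+1)!!\) for each \(i\).
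\end{enumerate}
\end{theorem}

A finer conjecture on the small prime factors of the BGW correlators is also proposed in \cite{GNYZ25}. Parts (2) and (3) go in that direction, but we do not claim that they imply it in full.

As an application, we obtain the integrality of the super Weil--Petersson volumes \cite{SW20,Nor20}, despite the factorials in the exponential that defines them.

\begin{corollary}\label{cor:intro-volume}
For \(g,n\geq1\), we have
\begin{equation}\label{eq:kappa}
\int_{\Mbar_{g,n}}\Theta_{g,n}\exp\Big(\sum_{j\geq1}\sigma_j\frac{\kappa_j}{j!}+\sum_{i=1}^n x_i\psi_i\Big)\in\ZZ[1/2][\sigma_1,\sigma_2,\dots,x_1,\dots,x_n].
\end{equation}
In particular, the volume \(\int\Theta_{g,n}\exp(2\pi^2\kappa_1+\frac12\sum_i\ell_i^2\psi_i)\) is a polynomial in \(\pi^2,\ell_1^2,\dots,\ell_n^2\) with coefficients in \(\ZZ[1/2]\).
\end{corollary}

For \(h\geq1\), odd primes do occur in the denominators, but their exponents are bounded independently of \(g\) and \(n\). Write
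\begin{equation}\label{eq:poly-N}
\langle\tau_{\bd}\rangle^{(N)}=\sum_{g+h=d_1+\cdots+d_n+1}\langle\tau_{\bd}\rangle_g^{\Omega,h}(-N^2)^h.
\end{equation}
When \(N\) is half of an odd integer, these are the correlators of a single Schur polynomial; see \eqref{eq:staircase}.

\begin{theorem}\label{thm:intro-gBGW}
For every odd prime \(p\) and every \(h\geq1\), we have \(v_p\big(\langle\tau_{\bd}\rangle_g^{\Omega,h}\big)\geq1-2h\). Consequently, for all \(\bd\) and all \(l\geq1\),
\begin{equation}\label{eq:congruence}
\langle\tau_{\bd}\rangle^{\Theta}_{d_1+\cdots+d_n+1}\equiv\langle\tau_{\bd}\rangle^{(p^l/2)}\pmod{p^{2l-1}}.
\end{equation}
\end{theorem}

We next turn to Witten's intersection numbers. Set
\begin{equation}
\mu_n=\prod_{p\text{ prime}}p^{\lfloor n/(p-1)\rfloor},
\end{equation}
which is the denominator of the \(n\)-th Todd polynomial.

\begin{theorem}[Conjecture of Liu--Xu \cite{LX09}]\label{thm:intro-WK}
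The formulas \eqref{eq:LX} hold for every \(g\geq1\). Equivalently,
\begin{equation}
D_g=\lcm\big(24^g\,g!,\ \mu_{2g}\big).
\end{equation}
\end{theorem}

The proof applies to all Gelfand--Dickey hierarchies and gives the following extension.

\begin{theorem}\label{thm:intro-rspin}
Let \(r\geq2\), and let \(p\) be a prime not dividing \(r(r+1)\). Every \(r\)-spin intersection number of genus \(g\) satisfies
\begin{equation}
v_p\big(\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle_g\big)\geq-\Big\lfloor\frac{2g}{p-1}\Big\rfloor.
\end{equation}
The bound is attained in every genus \(g\geq1\) such that \(p-1\) divides \(2g\).
\end{theorem}

The paper is arranged as follows. In \S\ref{sec:prelim}, we collect the known results that we use. In \S\ref{sec:integrality}, we prove parts (1) and (2) of Theorem~\ref{thm:intro-BGW} and Corollary~\ref{cor:intro-volume}, by \(p\)-adic interpolation in \(N\). In \S\ref{sec:congruences}, we prove part (3) and Theorem~\ref{thm:intro-gBGW}, by writing the correlators as traces on a \(p\)-adic lattice. In \S\ref{sec:witten}, we prove Theorems~\ref{thm:intro-WK} and~\ref{thm:intro-rspin}, by estimating the exponential of the Lax operator.

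\section{Preliminaries}\label{sec:prelim}

\subsection{Valuations and the Baker--Campbell--Hausdorff series}

The valuation \(v_p\) of a polynomial with rational coefficients is the minimum of the valuations of its coefficients. We often use the bound \(v_p(n!)\leq(n-1)/(p-1)\) for \(n\geq1\). It shows that \(n!\) divides \(\mu_{n-1}\). Note also that \(\mu_a\mu_b\) divides \(\mu_{a+b}\).

The following estimate is classical; see \cite{Laz65} and \cite[Chapter~II, \S8]{Bou}.

\begin{lemma}\label{lem:BCH}
Let \(C_n(X,Y)\) be the part of degree \(n\) of \(\log(e^Xe^Y)\). Then \(\mu_{n-1}C_n\) is a linear combination of Lie monomials in \(X,Y\) with integer coefficients.
\end{lemma}
\begin{proof}
The coefficient of a word in \(C_n\) is a sum of terms \(\pm1/(m\prod_{i=1}^m a_i!\,b_i!)\), with \(a_i+b_i\geq1\) and \(\sum_i(a_i+b_i)=n\). Each denominator has valuation at most \((m-1+n-m)/(p-1)\). Hence the Lie element \(\mu_{n-1}C_n\) lies in the free associative ring over \(\ZZ\), of which the free Lie ring is a direct summand.
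\end{proof}

\subsection{Generalized BGW model and KdV hierarchy}

We use the normalization of \cite{YZ26}, with \(\hbar=1\). Let \(\tau^{(N)}(t_1,t_3,\dots)\) be the generalized BGW tau-function, with \(\tau^{(N)}(0)=1\). Then
\begin{equation}\label{eq:def-B}
B^{(N)}(\bd):=\frac{\partial^n\log\tau^{(N)}}{\partial t_{2d_1+1}\cdots\partial t_{2d_n+1}}\bigg|_{\mathbf t=0}=\langle\tau_{\bd}\rangle^{(N)}\prod_{i=1}^n(2d_i+1)!!.
\end{equation}
We need three known facts.

\textbf{Virasoro constraints} \cite{Alex18}. For \(m\geq0\) and a possibly empty \(\bd\) of length \(n\),
\begin{equation}\label{eq:virasoro}
\begin{split}
B^{(N)}(m,\bd)={}&\sum_{i=1}^n(2d_i+1)B^{(N)}(d_1,\dots,d_i+m,\dots,d_n)+\frac{1-4N^2}{8}\delta_{m,0}\delta_{n,0}\\
&+\frac12\sum_{a+b=m-1}\Big(B^{(N)}(a,b,\bd)+\sum_{I\sqcup J=\{1,\dots,n\}}B^{(N)}(a,\bd_I)B^{(N)}(b,\bd_J)\Big).
\end{split}
\end{equation}
This is a recursion on \(\chi(\bd)=\sum_i(2d_i+1)\). It shows that \(B^{(N)}(\bd)\in\ZZ[1/2][N^2]\).

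\textbf{Half-integer parameters} \cite{Alex18}. Let \(m\geq0\) be an integer, and let \(s_\delta\) be the Schur polynomial of \(\delta=(m,m-1,\dots,1)\), written in the variables \(t_k\) for which the power sums are \(kt_k\). This is an Adler--Moser polynomial \cite{AM78}, and Alexandrov showed that
\begin{equation}\label{eq:staircase}
\tau^{(m+1/2)}(\mathbf t)=\frac{s_\delta(t_1-1,0,t_3,0,t_5,\dots)}{s_\delta(-1,0,0,\dots)}.
\end{equation}

\textbf{Matrix resolvent} \cite{BDY16,BR19,DYZ21}. For \(n\geq0\), set
\begin{equation}\label{eq:def-f}
f_n=\frac1{16^n}\binom{2n}{n}\prod_{j=1}^n\big((2j-1)^2-4N^2\big),\qquad
J_n=\begin{pmatrix}n&1\\ \lambda-2f_1-n(2n+1)&-n\end{pmatrix},
\end{equation}
and let \(M(\lambda)=\sum_{n\geq0}f_n\lambda^{-n}J_n\). Then \(M(\lambda)^2=\lambda\cdot\mathrm{Id}\), and
\begin{equation}\label{eq:one-point}
B^{(N)}(d)=\frac{f_{d+1}}{2d+1}=\frac{2}{16^{d+1}}\cdot\frac{1}{d+1}\binom{2d}{d}\prod_{j=1}^{d+1}\big((2j-1)^2-4N^2\big).
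\end{equation}
For \(n\geq2\), with the convention \(\sigma(n+1)=\sigma(1)\), we have
\begin{equation}\label{eq:n-point}
\sum_{\bd}\frac{B^{(N)}(\bd)}{\prod_i\lambda_i^{d_i+1}}
=-\sum_{\substack{\sigma\in S_n\\ \sigma(n)=n}}\frac{\tr\big(M(\lambda_{\sigma(1)})\cdots M(\lambda_{\sigma(n)})\big)}{\prod_{i=1}^n(\lambda_{\sigma(i+1)}-\lambda_{\sigma(i)})}-\delta_{n,2}\frac{\lambda_1+\lambda_2}{(\lambda_1-\lambda_2)^2}.
\end{equation}

\subsection{Witten's intersection numbers and Gelfand--Dickey hierarchy}\label{sec:GD}

Fix \(r\geq2\). For \(0\leq a_i\leq r-2\), Witten's class \(W_{g,n}(a_1,\dots,a_n)\) has complex degree \(\Delta=\big((r-2)(g-1)+\sum_i a_i\big)/r\), and the \(r\)-spin intersection numbers are
\[
\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle_g=\int_{\Mbar_{g,n}}W_{g,n}(a_1,\dots,a_n)\,\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
For \(r=2\), they are the numbers \(\langle\tau_{\bd}\rangle_g\). Introduce variables \(\bs=(s_k)_{k\geq1,\,r\nmid k}\). We write \(x=s_1\) and \(\bs'=(s_k)_{k\geq2}\), and set
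\begin{equation}
F=\sum_{g,n}\frac{\eps^{2g}}{n!}\sum_{d_i,a_i}(-r)^{\Delta}\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle_g\prod_{i=1}^n s_{rd_i+a_i+1}.
\end{equation}

For integers \(k\) not divisible by \(r\), define \(k!_r\) by
\[
k!_r=k\cdot(k-r)!_r,\qquad k!_r=1\quad\text{for }-r<k<0.
\]
Note that \(1/k!_r\) is an integer when \(k<0\).

Put \(P=\eps\partial_x\). We consider pseudo-differential operators \(X=\sum_j c_jP^j\) with coefficients in \(\QQ[\eps][[\bs]]\). We write \(X_+\) for the part with \(j\geq0\), \(X_-=X-X_+\), and \(\res X=c_{-1}\). For an operator of the form
\begin{equation}\label{eq:lax-form}
L=\frac{P^r}{r}+\sum_{j=0}^{r-2}u_jP^j,
\end{equation}
set \(L^{[k]}=(rL)^{k/r}/k!_r\). The coefficients of \(L^{[k]}\) are differential polynomials in the \(u_j\) over \(\QQ[\eps]\). Recall also that, for fixed \(j\), the coefficient of \(P^{k-j}\) in \((rL)^{k/r}\) is a polynomial in \(k\in\ZZ\).

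The following theorem was conjectured by Witten \cite{Wit91,Wit93}. It is due to Kontsevich \cite{Kon92} for \(r=2\) and to Faber--Shadrin--Zvonkine \cite{FSZ10} in general; compare \cite{BCT19} for the normalization.

\begin{theorem}\label{thm:witten}
Let \(L\) be the unique operator of the form \eqref{eq:lax-form} such that
\begin{equation}\label{eq:lax}
\eps\frac{\partial L}{\partial s_k}=\big[L^{[k]}_+,L\big],\qquad L|_{\bs'=0}=L_0:=\frac{P^r}{r}+x.
\end{equation}
Then \(\partial^2F/\partial s_1\partial s_k=\res L^{[k]}\) for all \(k\geq1\) with \(r\nmid k\).
\end{theorem}

\section{Integrality of the BGW correlators}\label{sec:integrality}

In this section, we prove the Integrality Conjecture. We first treat the half-integer values of \(N\), and then use the fact that they accumulate at \(N=0\) in \(\ZZ_p\) for odd \(p\).

\subsection{Integrality of the tau-function}

Introduce the variables \(y_k=k!\,t_k\) for odd \(k\).

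\begin{theorem}\label{thm:tau}
Let \(p\) be an odd prime and \(N\in\ZZ_p\). Then \(\tau^{(N)}\in\ZZ_p[[y_1,y_3,\dots]]\). In particular, \(\tau^{(0)}\in\ZZ[1/2][[y_1,y_3,\dots]]\).
\end{theorem}
\begin{proof}
Define \(H_n\) by
\[
\sum_{n\geq0}H_n\frac{z^n}{n!}=\exp\Big(-z+\sum_{k\text{ odd}}y_k\frac{z^k}{k!}\Big),
\]
and put \(h_n=H_n/n!\). Both are taken to be zero for \(n<0\). The \(H_n\) are complete Bell polynomials, so they lie in \(\ZZ[y_1,y_3,\dots]\). Moreover, \(H_n|_{\mathbf y=0}=(-1)^n\) for \(n\geq0\).

By the Jacobi--Trudi formula, the numerator of \eqref{eq:staircase} is \(\det(h_{2i-1-j})\), where \(1\leq i\leq m\) and \(0\leq j\leq m-1\). The denominator is its value at \(\mathbf y=0\). Multiplying row \(i\) by \((2i-1)!\) and dividing column \(j\) by \(j!\), we obtain
\begin{equation}\label{eq:det}
\tau^{(m+1/2)}=\frac{\det\Big(\binom{2i-1}{j}H_{2i-1-j}\Big)}{\det\Big(\binom{2i-1}{j}(-1)^{j+1}\Big)}.
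\end{equation}
By the Vandermonde formula, the denominator of \eqref{eq:det} equals
\[
\pm\frac{\prod_{i<i'}(2i'-2i)}{0!\,1!\cdots(m-1)!}=\pm2^{m(m-1)/2}.
\]
Hence \(\tau^{(m+1/2)}\in\ZZ[1/2][y_1,y_3,\dots]\) for every \(m\geq0\).

By \eqref{eq:virasoro}, the coefficient of a fixed monomial in \(\tau^{(N)}\) is a polynomial in \(N\) over \(\QQ\). It is therefore a continuous function from \(\ZZ_p\) to \(\QQ_p\). It takes values in \(\ZZ_p\) on the dense subset \(\{m+1/2:m\geq0\}\), and thus on all of \(\ZZ_p\).
\end{proof}

The right-hand side of \eqref{eq:det} involves only the \(t_k\) with \(k\leq2m-1\). We record the well-known consequence
\begin{equation}\label{eq:zeros}
B^{(\pm(m+1/2))}(\bd)=0\qquad\text{for }0\leq m\leq\max_i d_i.
\end{equation}

\subsection{Integrality of the correlators and of the super volumes}

\begin{proof}[Proof of Theorem~\ref{thm:intro-BGW}(1) and (2)]
The series \(\tau^{(0)}\) has constant term \(1\). Hence Theorem~\ref{thm:tau} gives
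\begin{equation}\label{eq:log-derivative}
\frac{\partial\log\tau^{(0)}}{\partial y_k}\in\ZZ[1/2][[y_1,y_3,\dots]].
\end{equation}
Since \((2d+1)!=2^d\,d!\,(2d+1)!!\), the coefficient of \(\prod_jy_{2j+1}^{m_j}\) in \(\log\tau^{(0)}\) is
\[
\frac{\langle\tau_{\bd}\rangle_g^\Theta}{2^{g-1}\prod_id_i!\prod_jm_j!}.
\]
By \eqref{eq:log-derivative}, the product of this number with any \(m_j\) lies in \(\ZZ[1/2]\). So does its product with \(\gcd(m_0,m_1,\dots)\). This proves (2) and the first assertion of (1).

It remains to treat the prime \(2\). We claim that \(8^gg!\,B^{(0)}(\bd)\in\ZZ\), and argue by induction on \(\chi\). Set \(N=0\) in \eqref{eq:virasoro} and multiply by \(8^gg!\), where \(g\) is the genus of the left-hand side. The first line becomes an integer. The terms \(\frac12B^{(0)}(a,b,\bd)\) have genus \(g-1\), so they become integers as well. In a product term, the two genera add up to \(g\), so the term becomes an integer multiple of \(\frac12\binom{g}{g_1}\), where \(g_1\) is the genus of the first factor. The involution \((a,I)\leftrightarrow(b,J)\) pairs off equal product terms. At a fixed point we have \(g=2g_1\), and \(\binom{2g_1}{g_1}\) is even. The claim follows.

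The double factorials in \eqref{eq:def-B} are odd, so \(v_2(\langle\tau_{\bd}\rangle_g^\Theta)\geq-3g-v_2(g!)\). By \eqref{eq:one-point}, equality holds for
\[
\langle\tau_{g-1}\rangle_g^\Theta=\frac{(2g-1)!!\,(2g-3)!!}{8^g\,g!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro-volume}]
Define \(q_j\) by \(\sum_{j\geq1}q_jw^j=1-\exp(-\sum_{j\geq1}\sigma_jw^j/j!)\). Then \(j!\,q_j\) is a polynomial in the \(\sigma_i\) with integer coefficients and no constant term. We use the standard conversion of \(\kappa\)-classes into \(\psi\)-classes (see \cite{Nor20}):
\[
\int_{\Mbar_{g,n}}\Theta_{g,n}\,e^{\sum_j\sigma_j\kappa_j/j!}\prod_i\psi_i^{d_i}
=\sum_{k\geq0}\frac1{k!}\sum_{j_1,\dots,j_k\geq1}q_{j_1}\cdots q_{j_k}\langle\tau_{\bd}\,\tau_{j_1}\cdots\tau_{j_k}\rangle_g^\Theta.
\]
Up to a power of \(2\), the coefficient of \(\prod_ix_i^{d_i}\) in \eqref{eq:kappa} is therefore a weighted homogeneous component of
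\[
\frac{\partial^n\log\tau^{(0)}}{\partial y_{2d_1+1}\cdots\partial y_{2d_n+1}}\bigg|_{y_1=0,\ y_{2j+1}=2^jj!\,q_j}.
\]
By \eqref{eq:log-derivative}, this series has coefficients in \(\ZZ[1/2]\).
\end{proof}

\section{Divisibility and congruences for the generalized BGW correlators}\label{sec:congruences}

In this section, we fix an odd prime \(p=2e+1\) and put \(N=p\nu\), where \(\nu\) is an indeterminate. We call an integer \(d\) \emph{large} if \(2d+1\geq p\). For large \(d\), let \(a(d)\) be the greatest odd integer with \(a(d)p\leq2d+1\). Otherwise, set \(a(d)=0\). If \(d\) is large and \(a=a(d)\), the odd multiples of \(p\) up to \(2d+1\) are \(p,3p,\dots,ap\), so
\begin{equation}\label{eq:double-factorial}
v_p\big((2d+1)!!\big)=\frac{a+1}{2}+v_p(a!!)\leq a.
\end{equation}
Let \(w(\bd)=1+\sum_ia(d_i)\) if \(\bd\) has a large entry, and \(w(\bd)=0\) otherwise. The main estimate of this section is the following.

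\begin{proposition}\label{prop:key}
As a polynomial in \(\nu\), we have \(v_p\big(B^{(p\nu)}(\bd)\big)\geq w(\bd)\).
\end{proposition}

\subsection{A lattice attached to the matrix resolvent}

Extend \(v_p\) to \(K=\QQ(\nu)\). Let \(A\subset K\) be the valuation ring, and let \(\Bbbk=A/pA=\mathbb F_p(\nu)\). Define
\[
\cO=\Big\{\sum_jc_j\lambda^j\in K((\lambda^{-1})):\ v_p(c_j)\geq-2\lfloor j/p\rfloor\Big\},\qquad \omega=\frac{\lambda^p}{p^2}.
\]
This is a ring, and it is free over \(A((\omega^{-1}))\) with basis \(1,\lambda,\dots,\lambda^{p-1}\). In particular, \(\cO/p\cO\) is a free module over \(\Bbbk[\lambda]/(\lambda^p)\). In an element of \(\cO\), the coefficients of the negative powers of \(\lambda\) lie in \(p^2A\).

The next lemma is a congruence of Lucas type, as in Dwork's theory of hypergeometric series \cite{Dw69}.

\begin{lemma}\label{lem:lucas}
Set
\[
Y=\lambda^eM(\lambda),\qquad Y_0=\sum_{c=0}^{e}f_c\lambda^{e-c}J_c,\qquad \phi=\sum_{m\geq0}f_{mp}\lambda^{-mp}.
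\]
Then \(Y_0\) has entries in \(A[\lambda]\), the series \(\phi\) is a unit of \(\cO\), and \(Y-\phi Y_0\) has entries in \(p\cO\).
\end{lemma}
\begin{proof}
Write \(n=mp+c\) with \(0\leq c<p\). A factor \((2j-1)^2-4p^2\nu^2\) in \eqref{eq:def-f} is divisible by \(p^2\) when \(p\mid2j-1\). There are \(m\) such factors with \(j\leq mp\), and one more with \(mp<j\leq n\) if \(c>e\). The last \(c\) factors are congruent modulo \(p\) to the first \(c\) factors. By Lucas's theorem, \(\binom{2n}{n}\equiv\binom{2mp}{mp}\binom{2c}{c}\) modulo \(p\), and both sides vanish if \(c>e\). Hence \(f_{mp}\in p^{2m}A\), and
\[
f_n-f_{mp}f_c\in p^{2m+1}A\quad(c\leq e),\qquad f_n\in p^{2m+3}A\quad(c>e).
\]
In particular, \(\phi\in1+\omega^{-1}A[[\omega^{-1}]]\). The integer \(\lfloor(e-n)/p\rfloor\) equals \(-m\) for \(c\leq e\) and \(-m-1\) for \(c>e\). Since \(J_n\equiv J_c\) modulo \(p\), the last assertion follows.
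\end{proof}

Put \(Z=Y/p\). Since \(M^2=\lambda\), we have \(Z^2=\omega\). Define
\begin{equation}\label{eq:lattice}
\Lambda=\cO^2+Z\cO^2=\cO^2+p^{-1}Y_0\,\cO^2\ \subset\ K((\lambda^{-1}))^2,
\end{equation}
where the second equality holds by Lemma~\ref{lem:lucas}. Let \(\Pi_+\) be the projection of \(K((\lambda^{-1}))^2\) onto the polynomial part, and let \(\Pi_-=1-\Pi_+\).

\begin{lemma}\label{lem:lattice}
The module \(\Lambda\) is stable under \(\cO\), \(Z\) and \(\Pi_\pm\). On \(\Lambda/p\Lambda\), all these operators commute with \(\lambda\). Moreover, \(\Lambda/p\Lambda\) is a free module over \(\Bbbk[\lambda]/(\lambda^p)\).
\end{lemma}
\begin{proof}
Stability under \(\cO\) and \(Z\) follows from \(Z^2=\omega\). By \eqref{eq:lattice}, every element of \(\Lambda\) has the form
\[
\xi=\big(\Pi_+v+p^{-1}Y_0\Pi_+v'\big)+\big(\Pi_-v+p^{-1}Y_0\Pi_-v'\big),\qquad v,v'\in\cO^2.
\]
The first bracket is a polynomial that lies in \(\Lambda\). The second has all its coefficients in \(pA^2\), so its polynomial part lies in \(pA[\lambda]^2\subset p\Lambda\). Thus \(\Pi_+\xi\in\Lambda\). Furthermore, \((\Pi_+\lambda-\lambda\Pi_+)\xi\) is the coefficient of \(\lambda^{-1}\) in \(\xi\), which lies in \(pA^2\subset p\Lambda\).

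For the last assertion, let \(\mathbf e_1,\mathbf e_2\) be the standard basis and let \(\gamma=Y_{12}\). By Lemma~\ref{lem:lucas},
\[
\gamma\equiv\phi\cdot(f_e+f_{e-1}\lambda+\cdots+\lambda^e)\pmod{p\cO}.
\]
Here \(f_e\) is a unit of \(A\), and \(\lambda\) is nilpotent in \(\cO/p\cO\). Hence there is \(\gamma'\in\cO\) with \(\gamma\gamma'\in1+p\cO\). The submodule \(\Lambda'=\cO\mathbf e_2\oplus\cO Z\mathbf e_2\) of \(\Lambda\) is free and stable under \(Z\). It contains \(\gamma\mathbf e_1=pZ\mathbf e_2-Y_{22}\mathbf e_2\), so \(\gamma\Lambda\subset\Lambda'\). Therefore \(\Lambda'/p\Lambda'\to\Lambda/p\Lambda\) is an isomorphism, whose inverse is multiplication by \(\gamma\gamma'\). Thus \(\Lambda/p\Lambda\cong(\cO/p\cO)^2\).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
We use induction on \(\chi(\bd)\) and distinguish three cases.

\textbf{Some entry is not large.} Write the tuple as \((m,\bd)\), where \(m\) is not large, and apply \eqref{eq:virasoro}. The function \(a\) is nondecreasing. Hence every tuple in a linear term has \(w\geq w(m,\bd)\), and in a product term the two values of \(w\) add up to at least \(w(m,\bd)\). The inhomogeneous term occurs only when \(w=0\). The estimate follows from the induction hypothesis.

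\textbf{There is a single entry \(d\), which is large.} In \eqref{eq:one-point}, the Catalan number is an integer, and \((a(d)+1)/2\) of the factors are divisible by \(p^2\).

\textbf{All entries are large and \(n\geq2\).} Write \(2d_i+1=a_ip+2c_i\), where \(a_i=a(d_i)\) and \(c_i\geq0\). The operator
\[
X_i:=p^{-a_i}\lambda^{d_i}M(\lambda)=\lambda^{c_i}\,\omega^{(a_i-1)/2}\,Z
\]
preserves \(\Lambda\). Expand \eqref{eq:n-point} in the region \(|\lambda_1|>\cdots>|\lambda_n|\). The term with \(\delta_{n,2}\) contains no negative power of \(\lambda_2\), so it does not contribute. A factor \(1/(\lambda'-\lambda)\) expands as \(\pm\sum_j\lambda^j\lambda'^{-j-1}\), where the sum is over \(j\geq0\) if \(|\lambda'|>|\lambda|\) and over \(j<0\) otherwise. Extracting the coefficient of \(\prod_i\lambda_i^{-d_i-1}\), we find that \(p^{-\sum_ia_i}B^{(p\nu)}(\bd)\) is a signed sum of traces, taken in the monomial basis, of operators
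\[
T=\Pi_{\pm}X_{i_1}\Pi_{\pm}X_{i_2}\cdots\Pi_{\pm}X_{i_n}.
\]
Both \(\Pi_+\) and \(\Pi_-\) occur in \(T\), since a cyclic ordering has both an ascent and a descent. After a cyclic rotation, we may assume that \(T\) begins with \(\Pi_+X_{i_1}\Pi_-\). Its image is then contained in the finite-dimensional space \(E\) of polynomial vectors of degree at most \(d_{i_1}\).

It suffices to show that \(\Tr T\in pA\). By Lemma~\ref{lem:lattice}, the operator \(T\) maps \(\Lambda\) into \(\Lambda\cap E\), which is a finitely generated \(A\)-module spanning \(E\). Hence \(\Tr T\in A\). Since \((\Lambda\cap E)/p(\Lambda\cap E)\) injects into \(V=\Lambda/p\Lambda\), the reduction of \(\Tr T\) is the trace of the finite-rank operator \(\overline T\) induced on \(V\).

By Lemma~\ref{lem:lattice} again, \(\overline T\) commutes with \(\lambda\), and \(V\) is free over \(\Bbbk[\lambda]/(\lambda^p)\). So multiplication by \(\lambda^j\) identifies \(V/\lambda V\) with \(\lambda^jV/\lambda^{j+1}V\) for \(0\leq j<p\), compatibly with \(\overline T\). We conclude that
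\[
\Tr\overline T=p\cdot\Tr\big(\overline T\mid V/\lambda V\big)=0\quad\text{in }\Bbbk.\qedhere
\]
\end{proof}

\subsection{Double factorials and congruences}

\begin{proof}[Proof of Theorem~\ref{thm:intro-BGW}(3)]
We may take \(i=1\). By part (1), it suffices to consider the odd primes \(p\) for which \(d_1\) is large. Put \(a_i=a(d_i)\). By Proposition~\ref{prop:key}, the polynomial \(Q(\nu)=p^{-w(\bd)}B^{(p\nu)}(\bd)\) has \(p\)-integral coefficients. By \eqref{eq:zeros}, it is divisible by the monic polynomial
\[
\Big(\nu^2-\frac{1^2}4\Big)\Big(\nu^2-\frac{3^2}4\Big)\cdots\Big(\nu^2-\frac{a_1^2}{4}\Big),
\]
and the quotient is again \(p\)-integral. Hence \(v_p(Q(0))\geq2v_p(a_1!!)\). Using \eqref{eq:double-factorial}, we obtain
\[
v_p\big(B^{(0)}(\bd)\big)\geq1+a_1+2v_p(a_1!!)+\sum_{i\geq2}a_i
\geq2v_p\big((2d_1+1)!!\big)+\sum_{i\geq2}v_p\big((2d_i+1)!!\big).
\]
The assertion now follows from \eqref{eq:def-B}.
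\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-gBGW}]
If no entry of \(\bd\) is large, the double factorials in \eqref{eq:def-B} are prime to \(p\), and all coefficients of \(\langle\tau_{\bd}\rangle^{(N)}\) are \(p\)-integral. Otherwise, Proposition~\ref{prop:key} and \eqref{eq:double-factorial} give \(v_p(\langle\tau_{\bd}\rangle^{(p\nu)})\geq1\). Taking the coefficient of \(\nu^{2h}\) proves the first assertion. For \(N=p^l/2\) and \(h\geq1\), the term of index \(h\) in \eqref{eq:poly-N} thus has valuation at least \(1-2h+2lh\geq2l-1\). This proves \eqref{eq:congruence}.
\end{proof}

\begin{remark}
The first assertion of Theorem~\ref{thm:intro-gBGW} is sharp for \(h=1\), as \eqref{eq:one-point} shows for \(d=(p-1)/2\). In Theorem~\ref{thm:intro-BGW}(2), one cannot in general replace a factor \(d_i!\) by \((2d_i+1)!!\). For example, \(\langle\tau_1\tau_3\rangle_5^\Theta=2^{-16}\cdot3\cdot5\cdot7^2\cdot61\) is not divisible by \(3!!\cdot3!\).
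\end{remark}

\section{Denominators of Witten's intersection numbers}\label{sec:witten}

In this section, we prove Theorems~\ref{thm:intro-WK} and~\ref{thm:intro-rspin}, using the notation of \S\ref{sec:GD}. The denominators \(k!_r\) in the flows \eqref{eq:lax} resemble those of an exponential series. We therefore express the flows through \(e^{zL}\), where \(z\) is a formal variable. Each commutator of differential operators carries a factor \(\eps\), so Lemma~\ref{lem:BCH} bounds the denominators in terms of the genus alone.

\subsection{The exponential of the Lax operator}

In this subsection, \(L\) is an arbitrary operator of the form \eqref{eq:lax-form}. Define
\begin{equation}\label{eq:def-G}
G=e^{zL}e^{-zL_0},\qquad \mathcal E(L)=\sum_{k\in\ZZ,\ r\nmid k}z^{k/r}L^{[k]},\qquad \mathcal E_*=\sum_{k\in\ZZ,\ r\nmid k}z^{k/r}\frac{P^k}{k!_r},
\end{equation}
and
\begin{equation}\label{eq:def-varphi}
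\varphi=\int_{-z/2}^{z/2}\frac{(P+\eps w)^r-P^r}{r}\,\mathrm dw
=\frac{1}{r(r+1)}\sum_{j\geq1}\binom{r+1}{2j+1}\frac{\eps^{2j}z^{2j+1}}{4^j}P^{r-2j}.
\end{equation}
For a differential operator \(X\), let \(X^\sharp=e^{-zx/2}Xe^{zx/2}\). It is obtained from \(X\) by replacing \(P\) with \(P+\eps z/2\).

\begin{lemma}\label{lem:heat}
For every \(i\geq0\), we have
\begin{equation}\label{eq:heat}
\res\big(P^i\mathcal E(L)\big)=e^{zx}\res\big((P^iG)^\sharp\,e^{\varphi}\,\mathcal E_*\big).
\end{equation}
On the right-hand side, the coefficient of each power of \(z\) is a finite sum.
\end{lemma}
\begin{proof}
Using \(Pe^{ax}=e^{ax}(P+\eps a)\), we have
\[
e^{zL_0}=e^{zx}\exp\Big(\int_0^z\frac{(P+\eps w)^r}{r}\,\mathrm dw\Big)=e^{zx/2}\,e^{\varphi}\,e^{zP^r/r}\,e^{zx/2},
\]
where the first equality is checked by differentiating in \(z\). Hence \(e^{zL}=X\,e^{zP^r/r}X'\), with
\[
X=Ge^{zx/2}e^{\varphi}=\sum_{a\geq0}X_az^a,\qquad X'=e^{zx/2}=\sum_{b\geq0}X'_bz^b.
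\]
Since \(\partial_zG=[L_0,G]+(L-L_0)G\), the coefficient of \(z^a\) in \(G\) has order at most \((r-1)a\). The same bound holds for \(e^\varphi\), and thus for \(X\).

Comparing the coefficients of \(z^n\), we obtain, for \(k=rn\) with \(n\geq0\),
\begin{equation}\label{eq:powers}
(rL)^{k/r}=\sum_{a,b\geq0}\Big(\prod_{l=0}^{a+b-1}(k-lr)\Big)X_a\,P^{k-r(a+b)}X'_b.
\end{equation}
The term of index \((a,b)\) has order at most \(k-a-b\). For fixed \(j\), the coefficient of \(P^{k-j}\) on each side is therefore a polynomial in \(k\). So \eqref{eq:powers} holds for all \(k\in\ZZ\). Dividing by \(k!_r\) gives \(\mathcal E(L)=X\mathcal E_*X'\).

Multiplying an operator by a function, on either side, multiplies its residue by that function. This yields \eqref{eq:heat}. The finiteness follows from the bound on the orders.
\end{proof}

For \(j\geq0\), we have
\begin{equation}\label{eq:moments}
\res(P^j\mathcal E_*)\in\ZZ\cdot z^{-(j+1)/r},\qquad \res\mathcal E_*=z^{-1/r},
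\end{equation}
because \(1/k!_r\in\ZZ\) for \(k<0\). Thus the factor \(\mathcal E_*\) in \eqref{eq:heat} introduces no denominators.

\subsection{Upper bounds for the denominators}

Let \(R=\bigoplus_{n\geq0}\ZZ\,\eps^n/\mu_n\). This is a subring of \(\QQ[\eps]\) that contains \(\eps/2\). Let \(S\) be the ring generated by \(R\) and by the coefficients of the monomials \(z^aP^b\) in \(e^\varphi\). Each of these coefficients is a monomial in \(\eps\), so \(S\) is graded.

Let \(\cH\subset\QQ[\eps][[\bs]]\) be the ring of series whose partial derivatives at \(\bs=0\), of all orders \(\geq0\), lie in \(S\). Its elements are the formal \(S\)-linear combinations of the monomials \(\bs^{[\bm]}=\prod_ks_k^{m_k}/m_k!\). Let \(\cD=\cH[P]\) be the corresponding ring of differential operators. Then
\begin{equation}\label{eq:commutator}
[\cD,\cD]\subset\eps\cD,\qquad \Big[\frac{P^r}{r},\cD\Big]\subset\eps\cD.
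\end{equation}
The first inclusion follows from the Leibniz rule. The second follows from
\[
\Big[\frac{P^r}{r},f\Big]=\eps\sum_{j=1}^r\binom{r-1}{j-1}\frac{\eps^{j-1}}{j}\,(\partial_x^jf)\,P^{r-j},
\]
since \(\eps^{j-1}/j\in R\). The same inclusions hold for pseudo-differential operators with coefficients in \(\cH\).

\begin{lemma}\label{lem:G}
Let \(L\) be of the form \eqref{eq:lax-form}, with \(u_j\in\cH\) and \(L|_{\bs'=0}=L_0\). Then \(G\in\cD[[z]]\), and all coefficients of \(L^{[k]}_-\) lie in \(\cH\).
\end{lemma}
\begin{proof}
By \eqref{eq:commutator}, a Lie monomial of degree \(n\geq2\) in elements of \(\cD+\ZZ\,P^r/r\) lies in \(\eps^{n-1}\cD\). Since \(\eps^{n-1}/\mu_{n-1}\in R\), Lemma~\ref{lem:BCH} shows that \(G=e^W\), where \(W\) belongs to
\[
\mathfrak n=\{W\in z\cD[[z]]:\ W|_{\bs'=0}=0\}.
\]
For the same reason, \(\log(e^{W_1}e^{W_2})\in\mathfrak n\) whenever \(W_1,W_2\in\mathfrak n\).

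We claim that \(e^W\in\cD[[z]]\) for every \(W\in\mathfrak n\). To check a given coefficient, we may set all but finitely many variables equal to zero. List the monomials in \(\bs'\) in order of nondecreasing degree. Let \(\bs^{[\bm]}W_{\bm}\) be the first nonzero term of \(W\), where \(\bm\neq0\) involves only \(\bs'\), and \(W_{\bm}\in z\cD[[z]]\) is independent of \(\bs'\). The element \((\bs^{[\bm]})^j/j!\) is an integer multiple of \(\bs^{[j\bm]}\), so \(\exp(\bs^{[\bm]}W_{\bm})\in\cD[[z]]\). Moreover,
\[
e^W=\exp(\bs^{[\bm]}W_{\bm})\,e^{W'},
\]
where \(W'\in\mathfrak n\) begins with a later monomial. Iterating, we write \(e^W\) as a product of elements of \(\cD[[z]]\) that converges in the \(\bs'\)-adic topology. This proves the claim, and hence \(G\in\cD[[z]]\).

Since \(\eps/2\in S\), it follows that \((P^iG)^\sharp e^\varphi\in\cD[[z]]\). We also have \(e^{zx}\in\cH[[z]]\). By \eqref{eq:heat} and \eqref{eq:moments}, we get \(\res(P^iL^{[k]})\in\cH\) for all \(i\geq0\). Write \(L^{[k]}_-=\sum_{j\geq1}c_jP^{-j}\). Then
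\[
\res(P^iL^{[k]})=\sum_{l=0}^i\binom il\eps^l\,\partial_x^lc_{i+1-l},
\]
so \(c_j\in\cH\) by induction on \(j\).
\end{proof}

\begin{proposition}\label{prop:upper}
The solution \(L\) of \eqref{eq:lax} has \(u_j\in\cH\). Consequently, every \(r\)-spin intersection number satisfies
\begin{equation}\label{eq:upper}
\eps^{2g}\,r^{\Delta}\,\langle\tau_{d_1,a_1}\cdots\tau_{d_n,a_n}\rangle_g\in S.
\end{equation}
\end{proposition}
\begin{proof}
Let \(L_m\) be the part of \(L\) of degree at most \(m\) in \(\bs'\). For \(m=0\), this is the operator \(L_0\) of \eqref{eq:lax}. Suppose that the coefficients \(u_j\) of \(L_m\) lie in \(\cH\). By Lemma~\ref{lem:G} and \eqref{eq:commutator}, the operator
\[
\eps^{-1}\big[(L_m^{[k]})_+,L_m\big]=-\eps^{-1}\big[(L_m^{[k]})_-,L_m\big]
\]
has coefficients in \(\cH\). By \eqref{eq:lax}, it agrees with \(\partial L/\partial s_k\) up to degree \(m\) in \(\bs'\). Since membership in \(\cH\) is a condition on the partial derivatives at \(0\), the coefficients \(u_j\) of \(L_{m+1}\) lie in \(\cH\). The first assertion follows by induction.

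Lemma~\ref{lem:G} and Theorem~\ref{thm:witten} now give \(\partial^2F/\partial s_1\partial s_k\in\cH\). This proves \eqref{eq:upper} for the intersection numbers that contain \(\tau_{0,0}\) and at least one other insertion. For the general case, we use the string equation. With the indices \(a_i\) suppressed, it reads
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g=\langle\tau_{0,0}\,\tau_{d_1+1}\tau_{d_2}\cdots\tau_{d_n}\rangle_g-\sum_{j\geq2}\langle\tau_{d_1+1}\cdots\tau_{d_j-1}\cdots\tau_{d_n}\rangle_g.
\]
All terms have the same \(g\) and \(\Delta\), so \eqref{eq:upper} follows by induction on \(d_2+\cdots+d_n\).
\end{proof}

Now let \(p\nmid r(r+1)\). Then \(p\) is odd. By \eqref{eq:def-varphi}, \(\varphi\) is \(\eps^2\) times a polynomial with \(p\)-integral coefficients. Hence the coefficient of \(\eps^n\) in \(e^\varphi\) satisfies
\begin{equation}\label{eq:exp-varphi}
v_p\big([\eps^n]e^\varphi\big)\geq-v_p\big(\lfloor n/2\rfloor!\big)\geq-\Big\lfloor\frac{n}{2(p-1)}\Big\rfloor.
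\end{equation}
So \(S\) and \(R\) agree after localization at \(p\). That is,
\begin{equation}\label{eq:S-local}
c\,\eps^n\in S\quad\Longrightarrow\quad v_p(c)\geq-\Big\lfloor\frac n{p-1}\Big\rfloor.
\end{equation}

\subsection{Lower bounds for the denominators}

In this subsection, we show that repeated derivatives in \(s_p\) produce the largest possible power of \(p\). For \(r=2\), these are insertions of \(\tau_{(p-1)/2}\), whose role was pointed out by Liu--Xu \cite{LX09}.

\begin{proposition}\label{prop:lower}
Let \(p\nmid r(r+1)\), let \(L\) be the solution of \eqref{eq:lax}, and put \(m=\lfloor2g/(p-1)\rfloor\). There is a \(p\)-adic unit \(c\) such that, coefficientwise in \(z\),
\begin{equation}\label{eq:lower}
p^m\,[\eps^{2g}]\,\frac{\partial^m\res\mathcal E(L)}{\partial s_p^m}\bigg|_{\bs=0}
\equiv c^mz^{mp}\,[\eps^{2g-m(p-1)}]\res(e^\varphi\mathcal E_*)\pmod p.
\end{equation}
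\end{proposition}
\begin{proof}
Write \(y=s_p\), and set the other variables in \(\bs'\) equal to zero. We assign the weights
\[
\operatorname{wt}P=1,\quad \operatorname{wt}x=r,\quad \operatorname{wt}\eps=r+1,\quad \operatorname{wt}z=-r,\quad \operatorname{wt}y=r+1-p.
\]
By \eqref{eq:lax}, the operators \(L\), \(Q:=L^{[p]}_+\) and \(G\) are homogeneous of weights \(r\), \(p\) and \(0\). The Taylor coefficients of \(L\) and \(Q\) in \(y\) are polynomials in \(\eps,x,P\). We first show that \(G_m:=\partial_y^mG|_{y=0}\) satisfies
\begin{equation}\label{eq:top}
G_m=\Big(\frac{c\,\eps^{p-1}z^p}{p}\Big)^m+\big(\text{terms of degree less than }m(p-1)\text{ in }\eps\big).
\end{equation}

Let \(U\) be the power series in \(y\) that solves \(\eps\partial_yU=QU\) with \(U|_{y=0}=1\). Then \(L=UL_0U^{-1}\). Hence \(G=U\rho(U^{-1})\), where \(\rho(X)=e^{zL_0}Xe^{-zL_0}\). Since \([L_0,P]=-\eps\) and \(\rho(L_0)=L_0\), we have
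\[
\rho(P)=P-\eps z,\qquad \rho(x)=x+\frac{P^r-(P-\eps z)^r}{r}.
\]
Thus \(\rho(x^aP^b)\) has degree \(ra+b\) in \(z\). Its leading coefficient is obtained by the substitution
\begin{equation}\label{eq:substitution}
P\mapsto-\eps,\qquad rx\mapsto-(-\eps)^r.
\end{equation}

Put \(Q_0=Q|_{y=0}\). The equation for \(U\) shows that \(\eps^j\partial_y^j(U^{-1})|_{y=0}\) is a polynomial in \(\eps,x,P\) of weight \(jp\), and that it is congruent to \((-Q_0)^j\) modulo \(\eps\). Modulo \(\eps\), the operators \(x\) and \(P\) commute, and
\[
Q_0\equiv\frac1{p!_r}\sum_{0\leq i\leq p/r}\binom{p/r}{i}(rx)^iP^{p-ri}.
\]
The substitution \eqref{eq:substitution} sends the negative of this expression to \(c\,\eps^p/p\), where
\[
c=\frac{1}{(p-r)!_r}\sum_{0\leq i\leq p/r}(-1)^i\binom{p/r}{i}.
\]
This is a \(p\)-adic unit, because the sum is congruent to \(1\) modulo \(p\).

It follows that \(G_m\) has degree \(mp\) in \(z\), with leading coefficient \((c\,\eps^{p-1}/p)^m\). Since \(G_m\) has weight \(m(p-r-1)\), every monomial \(\eps^nz^lx^aP^b\) in \(G_m\) satisfies
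\[
(r+1)n=m(p-r-1)+rl-ra-b\leq(r+1)m(p-1).
\]
Equality holds only when \(l=mp\) and \(a=b=0\). This proves \eqref{eq:top}.

By Lemma~\ref{lem:heat}, the left-hand side of \eqref{eq:lower} equals \(p^m[\eps^{2g}]\res(G_m^\sharp e^\varphi\mathcal E_*)|_{x=0}\). The first term of \eqref{eq:top} gives the right-hand side of \eqref{eq:lower}. By Lemma~\ref{lem:G} and Proposition~\ref{prop:upper}, the coefficients of \(G_m|_{x=0}\) lie in \(S\). The operation \(\sharp\) is \(p\)-integral. So by \eqref{eq:moments}, \eqref{eq:exp-varphi} and \eqref{eq:S-local}, every other contribution has valuation at least
\[
m-\Big\lfloor\frac{n_1}{p-1}\Big\rfloor-\Big\lfloor\frac{n_2}{2(p-1)}\Big\rfloor,
\qquad\text{where } n_1<m(p-1)\text{ and } n_1+n_2\leq2g.
\]
If \(n_2<2(p-1)\), this is positive because \(n_1<m(p-1)\). Otherwise, \(\lfloor n_2/(2(p-1))\rfloor<\lfloor n_2/(p-1)\rfloor\), and it is positive because \(n_1+n_2\leq2g\).
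\end{proof}

\subsection{Proofs of Theorems~\ref{thm:intro-WK} and~\ref{thm:intro-rspin}}

\begin{proof}[Proof of Theorem~\ref{thm:intro-rspin}]
The inequality follows from \eqref{eq:upper} and \eqref{eq:S-local}. Suppose that \(2g=m(p-1)>0\). The right-hand side of \eqref{eq:lower} is then \(c^mz^{k/r}\), with \(k=rmp-1\). By Theorem~\ref{thm:witten}, the coefficient of \(\eps^{2g}\) in
\[
\frac{\partial^{m+2}F}{\partial s_1\,\partial s_k\,\partial s_p^m}\bigg|_{\bs=0}
\]
has valuation exactly \(-m\). Up to a power of \(-r\), it is an \(r\)-spin intersection number of genus \(g\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-WK}]
Let \(r=2\). Then \(\Delta=0\) and \(\varphi=\eps^2z^3/24\). The ring \(S\) is spanned over \(R\) by the elements \(\eps^{2k}/(24^kk!)\). By \eqref{eq:upper}, \(D_g\) divides the least common multiple of the numbers
\[
24^k\,k!\,\mu_{2g-2k},\qquad 0\leq k\leq g.
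\]
At \(p=2\), their valuations are \(2g+k+v_2(k!)\leq3g+v_2(g!)\). At \(p=3\), they are \(g+v_3(k!)\leq g+v_3(g!)\). Both bounds are attained by \(\langle\tau_{3g-2}\rangle_g=1/(24^gg!)\). This recovers the cases covered by \cite{Hol26}.

Now let \(p\geq5\). The upper bound is Theorem~\ref{thm:intro-rspin}. Write \(2g=m(p-1)+2j\), with \(0\leq2j<p-1\). Since \(\res(e^\varphi\mathcal E_*)=z^{-1/2}e^{\eps^2z^3/24}\), Proposition~\ref{prop:lower} and Theorem~\ref{thm:witten} give
\begin{equation}\label{eq:extremal}
p^m\,\big\langle\tau_0\,\tau_{(p-1)/2}^{\,m}\,\tau_{mp+3j-1}\big\rangle_g\equiv\frac{c^m}{24^j\,j!}\not\equiv0\pmod p.
\end{equation}
Hence \(v_p(D_g)=m\), which completes the proof of \eqref{eq:LX}.
\end{proof}

\begin{remark}
The first values of \(D_g\) are \(24\), \(5760\), \(2903040\) and \(1393459200\). For \(p=5\) and \(g=2\), we have \(c\equiv1/3\), and \eqref{eq:extremal} agrees with the known value \(\langle\tau_0\tau_2\tau_4\rangle_2=11/1440\).
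\end{remark}

\begin{remark}
Integrals of monomials in the \(\kappa\)- and \(\psi\)-classes are integer combinations of Witten's intersection numbers of the same genus. Moreover, with \(D_0=1\), the product \(D_aD_b\) divides \(D_{a+b}\). Therefore \(D_g\int\alpha\in\ZZ\) for every class \(\alpha\) on \(\Mbar_{g,n}\) that is the push-forward of such a monomial under a gluing map. These classes span the tautological ring. Since \(\Theta_{g,n}\) pulls back to a product of \(\Theta\)-classes under the gluing maps \cite{Nor23}, Corollary~\ref{cor:intro-volume} gives \(\int\Theta_{g,n}\,\alpha\in\ZZ[1/2]\) for the same classes when \(n\geq1\).
\end{remark}

\end{document}
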